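\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Process-Level LDP for Hawkes Processes of Arbitrary Growth]{Process-Level Large Deviations for Nonlinear Hawkes Processes of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove process-level large deviation bounds for nonlinear Hawkes processes whose link function may grow arbitrarily fast, so that the process may explode. Signed kernels are allowed up to exponential growth. For a regular decreasing kernel and any positive, continuous, increasing link, Zhu's theorem holds in its original form if and only if the link is sublinear or superexponential. In between, the entropy acquires an explicit correction. We also construct a smooth, positive and bounded link for which no large deviation principle holds.
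\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns process-level, or level-3, large deviations for Hawkes processes whose intensity may grow arbitrarily fast with past activity. Zhu \cite{Zhu14} treated sublinear growth. We show that the same entropy governs faster growth, explosive processes included, and we determine what has to be added to it.

Given a kernel $h$ and a link $\lambda$, the nonlinear Hawkes process \cite{Hawkes,BM} is the simple point process $N$ with intensity
\begin{equation}
\lambda(Z_t),\qquad Z_t=\sum_{\tau<t}h(t-\tau),
\end{equation}
where $\tau$ runs over the points of $N$. Under $P$ the process starts at time $0$ with empty history. We write $\tau_1<\tau_2<\cdots$ for its points, $(\F_t)$ for its filtration, $N_t=N(0,t]$, and $\zeta=\lim_n\tau_n$ for the explosion time. Our standing assumptions are the following.
\begin{itemize}
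\item The kernel $h:(0,\infty)\to\R$ is measurable, and $\bar h(t)=\sup_{s\geq t}|h(s)|$ is bounded and integrable.
\item The link $\lambda:\R\to(0,\infty)$ is continuous.
\end{itemize}
The model is \emph{monotone} if $\lambda$ is nondecreasing and $h\geq0$ is nonincreasing and not identically zero. We then put $h(0)=h(0+)$. Such a kernel is \emph{regular} if its Lipschitz constants on the intervals $[k,k+1]$, $k=0,1,\dots$, are summable.

Let $\Omega$ be the space of locally finite counting measures on $\R$, with the vague topology and the shifts $\theta_s$. Let $\M$ be the set of stationary laws $Q$ on $\Omega$ with $m(Q)=\E^Q N(0,1]<\infty$, and let $\M_S$ consist of the simple ones. We write $\delta_\emptyset$ for the empty process and $\Pi_r$ for the Poisson process of rate $r$. Besides the weak topology we use the \emph{strengthened topology} of \cite{Zhu14}, in which $Q_n\to Q$ means weak convergence together with $m(Q_n)\to m(Q)$. It is induced by the embedding $Q\mapsto(Q,m(Q))$ into
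\[
\X=\{(Q,x):Q\in\M,\ m(Q)\leq x<\infty\},
\]
where the first coordinate carries the weak topology. The function $m$ is weakly lower semicontinuous, and the sets $\{x\leq K\}\subset\X$ are compact.

Measures $P_t$ of mass at most one satisfy the large deviation principle (LDP) with a lower semicontinuous rate function $I$ if
\[
\liminf_{t\to\infty}\frac1t\log P_t(G)\geq-\inf_G I,\qquad
\limsup_{t\to\infty}\frac1t\log P_t(F)\leq-\inf_F I
\]
for open $G$ and closed $F$. The LDP is \emph{weak} if the upper bound is required only for compact $F$, and $I$ is \emph{good} if its level sets are compact; see \cite{DZ}.

We now recall earlier work. Level-3 large deviations go back to Donsker and Varadhan \cite{DV}; for Poisson processes see Georgii and Zessin \cite{GZ}. Bordenave and Torrisi \cite{BT} proved the LDP for $N_t/t$ for subcritical linear Hawkes processes, and Karim, Laeven and Mandjes \cite{KLM} gave a multivariate version. Zhu \cite{Zhu15} treated Markovian nonlinear processes. In \cite{Zhu14} he proved the level-3 LDP on $\M_S$, in the strengthened topology, for monotone models with a positive continuous kernel and a Lipschitz link satisfying $\lambda(z)/z\to0$.

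Cattiaux, Colombani and Costa \cite{CCC} studied deviations of $N_t/t$ for the link $(\nu+z)_+$ and signed kernels of compact support. Recently, Cheng and Wang \cite{CW} proved a level-3 LDP in discrete time, with marks, for links bounded above and away from zero. The moderate deviation principle of Wang and Zhu \cite{WZ} rests on \cite{Zhu14} and inherits its sublinearity assumption. The supercritical and explosive regimes are studied in \cite[Chapter 5]{Thesis}, but we know of no level-3 result for them.

Let $\omega_t$ be the $t$-periodic extension of the configuration on $(0,t]$, and put
\[
R_t=\frac1t\int_0^t\delta_{\theta_s\omega_t}\,ds,\qquad X_t=(R_t,N_t/t).
\]
Then $m(R_t)=N_t/t$. \emph{Except in Corollary \ref{counts}, an event about $R_t$, $X_t$ or $N_t$ is understood to include $\{\zeta>t\}$.}

To define the entropy, let $\Omega^-$ be the space of locally finite counting measures on $(-\infty,0]$, with the vague topology. Let $\pi_s\in\Omega^-$ be the restriction of $\theta_s\omega$ to $(-\infty,0)$. For $Q\in\M$, let $Q^-$ be the law of $\pi_0$ and put
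\begin{equation}\label{palm}
Q^0(f)=\E^Q\int_0^1f(\pi_s)\,dN_s,
\end{equation}
where a point of multiplicity $k$ contributes $\sum_{j=0}^{k-1}f(\pi_s+j\delta_0)$. If $Q^0\ll Q^-$, then $Q$ is simple, because $\pi_0$ has no atom at $0$. By Papangelou's theorem \cite[Chapter 1]{BB}, a simple $Q\in\M$ has a stochastic intensity with respect to its whole past if and only if $Q^0\ll Q^-$. That intensity is then $\hat\lambda(\pi_s)$, where $\hat\lambda=dQ^0/dQ^-$. Put
\begin{equation}\label{ell}
\ell(x,y)=x\log(x/y)-x+y=\sup_{\theta\in\R}\{\theta x-(e^\theta-1)y\},
\end{equation}
and define
\begin{equation}
H(Q)=\E^Q\,\ell\big(\hat\lambda,\lambda(Z_0)\big)\ \text{ if }Q^0\ll Q^-,\qquad H(Q)=\infty\ \text{ otherwise}.
\end{equation}
This is the entropy of \cite{Zhu14}. It is convex, and $H(\delta_\emptyset)=\lambda(0)$. Since $R_t\in\M_S$ and $H=\infty$ outside $\M_S$, an LDP with rate $H$ on $\M$ is equivalent to one on $\M_S$.

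Call a positive function $f$ \emph{moderate} if $\sup_{|x-y|\leq1}f(x)/f(y)<\infty$. For the lower bound we use one of two conditions.
\begin{itemize}
\item[(A)] The functions $1+\lambda$ and $\log(2+1/\lambda)$ are moderate.
\item[(B)] The model is monotone, and one of the following holds:
\begin{itemize}
\item[(B1)] $\limsup_{z\to\infty}\lambda(z)/z<\infty$;
\item[(B2)] $h$ is regular and $\liminf_{z\to\infty}\lambda(z)/z>0$;
\item[(B3)] $h$ is regular, $h'\leq-c_1<0$ a.e.\ near $0$, and $h(t)=O(t^{-1-4p})$ as $t\to\infty$ for some $p>0$.
\end{itemize}
\end{itemize}
Condition (A) allows kernels of any sign. It covers $e^z$, $1+|z|^q$ for all $q>0$, and the softplus, logistic and probit links. Condition (B3) holds for exponential kernels and for $h(t)=(1+t)^{-q}$, $q>1$. For these kernels it allows \emph{every} nondecreasing link.

\begin{theorem}\label{main}
(i) Assume (A) or (B). If $G\subset\M$ is open in the strengthened topology, then
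\[
\liminf_{t\to\infty}\frac1t\log P(R_t\in G)\geq-\inf_G H.
\]

(ii) If $F\subset\M$ is weakly closed and $K<\infty$, then
\[
\limsup_{t\to\infty}\frac1t\log P(R_t\in F,\ N_t\leq Kt)\leq-\inf_F H.
\]

(iii) If $\lambda(z)/|z|\to0$ as $|z|\to\infty$, the upper bound holds without the restriction $N_t\leq Kt$, for every $F$ closed in the strengthened topology.
\end{theorem}

Parts (i) and (ii) give a weak LDP in the strengthened topology. Parts (i) and (iii) contain the main theorem of \cite{Zhu14}. The next result says exactly how far that theorem extends as it stands.

\begin{theorem}\label{iff}
Let the model be monotone and $h$ regular. Then $R_t$ satisfies the LDP in the strengthened topology with rate function $H$ if and only if
\[
\lim_{z\to\infty}\frac{\lambda(z)}{z}=0\qquad\text{or}\qquad\lim_{z\to\infty}\frac{\log\lambda(z)}{z}=\infty.
\]
\end{theorem}

Between these extremes, order $t$ points can occur in time $o(t)$ at a finite exponential cost. We compute this cost.

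\begin{theorem}\label{joint}
Let the model be monotone and satisfy (A) or (B). Suppose that
\[
\rho=\|h\|_1\lim_{z\to\infty}\frac{\lambda(z)}z,\qquad\beta=\lim_{z\to\infty}\frac{\log\lambda(z)}z
\]
exist in $[0,\infty]$. With the convention $\infty\cdot0=0$, put
\begin{equation}
J(Q,x)=H(Q)+\kappa\,(x-m(Q)),\qquad
\kappa=\begin{cases}\rho-1-\log\rho,&0\leq\rho\leq1,\\ \beta h(0),&1<\rho\leq\infty.\end{cases}
\end{equation}
Then $X_t$ satisfies the weak LDP on $\X$ with rate function $J$. If $\kappa>0$, it satisfies the full LDP and $J$ is good.
\end{theorem}

For example, $\lambda(z)=e^z$ gives a full LDP with $\kappa=h(0)$. For explosive processes the weak topology gives a full LDP whether or not $\beta$ exists.

\begin{theorem}\label{explosive}
Let the model be monotone and satisfy (A) or (B), and suppose that $\int_0^\infty dz/\lambda(z)<\infty$. Then $R_t$ satisfies the LDP in the weak topology with good rate function $H$. Moreover,
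\[
\lim_{t\to\infty}\frac1t\log P(\zeta>t)=-\min_{\M}H<0,
\]
so that, conditionally on $\zeta>t$, the LDP holds with rate function $H-\min H$.
\end{theorem}

One might hope that the standing assumptions alone imply Theorem \ref{main}(i). They do not, and changing the rate function does not help.

\begin{theorem}\label{counter}
Let $h(t)=2^{-j^2}$ for $j<t\leq j+1$, $j=0,1,\dots$. There is a $C^\infty$ link $\lambda:\R\to(0,1]$ such that neither $N_t/t$ nor $R_t$, in the strengthened topology, satisfies an LDP with any rate function.
\end{theorem}

Sections \ref{lower} and \ref{upper} contain the lower and upper bounds. Section \ref{super} gives the superexponential estimates and completes the proofs of Theorems \ref{main}--\ref{explosive}. Theorem \ref{counter} is proved in Section \ref{example}. The change of measure to ergodic laws, their concatenation, and the use of exponential martingales follow \cite{DV,Zhu14}. The compactness argument in Section \ref{upper} is in the spirit of \cite{DE}.

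By contraction we obtain a full level-1 principle across all growth rates.

\begin{corollary}\label{counts}
Under the assumptions of Theorem \ref{joint}, put $N_t=\infty$ for $t\geq\zeta$. Then $N_t/t$ satisfies the LDP on $[0,\infty]$ with rate function
\[
I(x)=\inf_{m(Q)\leq x}\{H(Q)+\kappa(x-m(Q))\},\qquad x<\infty,
\]
where $I(\infty)=\infty$ if $\rho<1$ and $I(\infty)=0$ if $\rho\geq1$.
\end{corollary}

\begin{proof}
The projection $\X\to[0,\infty)$ is continuous and proper, so Theorem \ref{joint} gives the weak LDP on $[0,\infty)$. If $\rho<1$, comparison with a linear birth process excludes explosion, and Lemma \ref{tight}(i) finishes the proof. If $\rho\geq1$, we need only show that $P(N_t>Kt)=e^{-o(t)}$ for every $K$. For $\rho>1$ this follows from Lemma \ref{growth}. For $\rho=1$ we have $\kappa=0$, so $I$ is nonincreasing. Either $I(K)>0$, and then $P(N_t\leq Kt)\to0$, or $I(K+1)=0$, and the lower bound at $K+1$ applies.
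\end{proof}

\section{Lower Bound}\label{lower}

We begin with some standard facts; see \cite{DVJ}. Let $d\omega$ be the measure on finite configurations in $(0,t]$ that equals Lebesgue measure on each simplex $\{\tau_1<\dots<\tau_n\}$, $n\geq0$. Its total mass is $e^t$. On $\{\zeta>t\}$ the process has the density
\begin{equation}\label{density}
L_t(\omega)=\exp\Big\{\int_0^t\log\lambda(Z_s)\,dN_s-\int_0^t\lambda(Z_s)\,ds\Big\}
\end{equation}
with respect to $d\omega$, and the same formula applies to other predictable intensities. If $\omega^u$ is $\omega$ delayed by $u\geq0$, then
\begin{equation}\label{delay}
L_{t+u}(\omega^u)=e^{-\lambda(0)u}L_t(\omega).
\end{equation}
For bounded predictable $f$, stopping at $\tau_n$ and applying Fatou's lemma shows that
\begin{equation}\label{mart}
\one_{t<\zeta}\exp\Big\{\int_0^tf_s\,dN_s-\int_0^t(e^{f_s}-1)\lambda(Z_s)\,ds\Big\}
\end{equation}
is a supermartingale.

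A function of a configuration is \emph{local} if it depends on a bounded window only. We metrize the weak topology by $d(Q,Q')=\sum_k2^{-k}|Q(f_k)-Q'(f_k)|$, with continuous local $f_k$ bounded by $1$. Thus adding, deleting or altering end intervals of length $o(t)$ moves $R_t$ by $o(1)$, uniformly in the configuration.

In a monotone model we fix $a\in(0,1/2]$ such that $b=h(2a)>0$. Under (B3) we also require $h'\leq-c_1$ a.e.\ on $(0,a)$, and we put $\eta(z)=(1+z)^{-p}$. Constants $C$ may change from line to line. The effect of a small change in $Z$ on \eqref{density} is measured by
\[
u_\delta(z)=\sup_{|y|\leq\delta}\lambda(z+y)-\lambda(z),\qquad
v_\delta(z)=\sup_{|y|\leq\delta}\log\frac{\lambda(z)}{\lambda(z+y)}.
\]
Both decrease to $0$ as $\delta\downarrow0$.

\begin{lemma}\label{integrable}
Let $H(Q)<\infty$ and write $Z=Z_0$. The following are $Q$-integrable:

(i) $\lambda(Z)$, $\hat\lambda\log(\hat\lambda/\lambda(Z))$ and $\hat\lambda\log^+(1/\lambda(Z))$;

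(ii) $u_\delta(Z)$ for every $\delta>0$, under (A) or (B1);

(iii) $\hat\lambda\,v_1(Z)$ under (A) or (B2), and $\hat\lambda\,v_{\eta(Z)}(Z)$ under (B3).
\end{lemma}

\begin{proof}
(i) We have $\E^Q\hat\lambda=m(Q)<\infty$. Taking $\theta=-1$ in \eqref{ell} gives $(1-e^{-1})y\leq\ell(x,y)+x$. It remains to use $x\log(x/y)=\ell(x,y)+x-y$ and $x\log(1/y)\leq x\log(x/y)+1/e$.

(ii) Under (A), $u_\delta(Z)\leq C(1+\lambda(Z))$. Under (B1), $u_\delta(Z)\leq C(1+Z)$.

(iii) Under (A), writing $\lambda=(1+\lambda)/(1+1/\lambda)$ gives $v_1\leq C\log(2+1/\lambda)$, and (i) applies.

Now let the model be monotone and $h$ regular. Let $\sigma_1<\dots<\sigma_n$ be the points in $(0,a)$. We claim that
\begin{equation}\label{key}
\E^Q\sum_{j=1}^n\log^+\frac{\lambda(Z_{\sigma_j})}{j}<\infty.
\end{equation}
On $[0,2a]$ the process $Z_s$ jumps by $h(0)$ at each point. Between points it decreases at speed at most
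\[
W=\sum_{\tau<2a}\operatorname{Lip}\big(h;[(-\tau)_+,2a-\tau]\big),
\]
and $\E^QW<\infty$ by regularity. For $y\geq0$, let $n(y)$ be the number of $j$ with $Z_{\sigma_j}\geq y$, and let $T(y)$ be the length of $\{s\in[0,2a]:Z_s\geq y\}$. If $Z_s\geq y$ throughout $[a,2a]$, then $T(y)\geq a$. Otherwise $(Z_s-y)_+$ returns to zero after jumps of total size at least $n(y)h(0)$, so $WT(y)\geq n(y)h(0)$. In both cases
\[
n(y)\leq VT(y),\qquad V=n/a+W/h(0).
\]
Integrating against $\lambda(0)\delta_0+d\lambda(y)$ on $[0,\infty)$ gives $\sum_j\lambda(Z_{\sigma_j})\leq V\int_0^{2a}\lambda(Z_s)ds$. Therefore
\[
\sum_{j=1}^n\log^+\frac{\lambda(Z_{\sigma_j})}j
\leq\sum_{j=1}^n\Big(\frac{\lambda(Z_{\sigma_j})}V+\log^+\frac Vj\Big)
\leq\int_0^{2a}\lambda(Z_s)\,ds+V,
\]
which proves \eqref{key}.

Note that $Z_{\sigma_j}\geq(j-1)b$, and that $\E^Q\sum_jf(Z_{\sigma_j})=a\E^Q[\hat\lambda f(Z)]$ for $f\geq0$. Under (B2), $\lambda(Z_{\sigma_j}-1)\geq j/C$. Hence $v_1(Z_{\sigma_j})\leq C+\log^+(\lambda(Z_{\sigma_j})/j)$, and \eqref{key} finishes this case.

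Under (B3), put
\[
\psi_j=\log(\lambda\wedge j),\qquad\eta_j=\eta((j-1)b),\qquad\Delta_j(z)=\psi_j(z)-\psi_j(z-\eta_j).
\]
The total increase of $\psi_j$ on $[-1,\infty)$ is at most $C+\log j$. So $\Delta_j\leq C+\log j$ on $[0,\infty)$, and $\int_0^\infty\Delta_j\leq\eta_j(C+\log j)$. In particular, the set
\[
B_j=\{z\geq0:\Delta_j(z)>1,\ \lambda(z)\leq j^{1+p/2}\}
\]
has length $|B_j|\leq Cj^{-p}(1+\log j)$. At $z=Z_{\sigma_j}$ we have
\[
v_{\eta(z)}(z)\leq\log^+\frac{\lambda(z)}j+\Delta_j(z)
\leq C+\Big(1+\frac2p\Big)\log^+\frac{\lambda(z)}j+\one_{B_j}(z)\log j.
\]
Only the last term is not covered by \eqref{key}. Define the predictable process $f_s=\frac p4\one_{B_j}(Z_s)\log j$, where $j=N(0,s)+1$. While this index equals $j\geq2$ and $s<a$, the process $Z_s$ decreases at speed at least $c_1(j-1)$. By \eqref{ell},
\begin{align*}
\E^Q\int_0^af_s\,dN_s&\leq aH(Q)+\E^Q\int_0^a(e^{f_s}-1)\lambda(Z_s)\,ds\\
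&\leq aH(Q)+\E^Q\sum_{j=2}^{n+1}\frac{j^{1+3p/4}|B_j|}{c_1(j-1)}.
\end{align*}
The summands are bounded, so the right side is finite.
\end{proof}

\begin{lemma}\label{glue}
Assume (A) or (B). Let $Q=\sum_i\alpha_iQ_i$ be a finite convex combination of ergodic laws with $H(Q_i)<\infty$. For every strengthened neighborhood $G$ of $Q$,
\[
\liminf_{t\to\infty}\frac1t\log P(R_t\in G)\geq-\sum_i\alpha_iH(Q_i).
\]
\end{lemma}

\begin{proof}
List the components in order of increasing intensity $m_i=m(Q_i)$. Then insert a copy of $\delta_\emptyset$ with a small positive weight before each one, renormalize and relabel. This changes $Q$ and $\sum_i\alpha_iH(Q_i)$ as little as we wish, so it suffices to treat the new list.

Under a probability $\tilde P$, let $\omega^i$ be independent with laws $Q_i$. Let $N^i,Z^i,\hat\lambda^i$ be the associated stationary processes. Put $t_i=t\sum_{j<i}\alpha_j$, and form $\omega$ on $(0,t]$ by placing $\omega^i|_{(0,\alpha_it]}$ on $(t_i,t_i+\alpha_it]$. Given the restrictions of all the $\omega^i$ to $(-\infty,0]$, the configuration $\omega$ has the density
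\[
\hat L=\prod_i\exp\Big\{\int_0^{\alpha_it}\log\hat\lambda^i_s\,dN^i_s-\int_0^{\alpha_it}\hat\lambda^i_s\,ds\Big\}.
\]
Consequently
\begin{equation}\label{change}
\int\Phi\,d\omega\geq\tilde\E[\Phi(\omega)/\hat L]\qquad\text{for all }\Phi\geq0.
\end{equation}
Let $L^*$ be the same product with $\lambda(Z^i_s)$ in place of $\hat\lambda^i_s$. By the ergodic theorem and Lemma \ref{integrable}(i), almost surely
\begin{equation}\label{erg}
R_t(\omega)\to Q\text{ in the strengthened topology},\qquad
\frac1t\log\frac{\hat L}{L^*}\to\sum_i\alpha_iH(Q_i).
\end{equation}

We compare $L^*$ with $L_t(\omega)$. For $0<s\leq\alpha_it$ we have $Z_{t_i+s}(\omega)=Z^i_s+g^i_s$, where
\[
g^i_s=\sum_{\tau\in\omega,\ \tau\leq t_i}h(s+t_i-\tau)-\sum_{\tau\in\omega^i,\ \tau\leq0}h(s-\tau).
\]
Define $\bar g^i_s\geq|g^i_s|$ by replacing $h$ with $\bar h$ and adding the two sums. It is nonincreasing in $s$, and $\tilde\E\bar g^i_s\leq C\int_s^\infty\bar h$ uniformly in $t$. Given $\delta>0$, choose $M$ and $S\geq1$, independent of $t$, such that with probability at least $3/4$,
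\begin{equation}\label{good}
\bar g^i_{0+}\leq M\quad\text{and}\quad\bar g^i_S\leq\delta\qquad\text{for all }i.
\end{equation}
On this event,
\begin{align}
\log\frac{L^*}{L_t(\omega)}
&=\sum_i\int_0^{\alpha_it}\Big\{\big[\lambda(Z^i_s+g^i_s)-\lambda(Z^i_s)\big]ds
+\log\frac{\lambda(Z^i_s)}{\lambda(Z^i_s+g^i_s)}\,dN^i_s\Big\}\notag\\
&\leq\Xi+\sum_i\int_0^{\alpha_it}\big\{u_\delta(Z^i_s)\,ds+v_\delta(Z^i_s)\,dN^i_s\big\}.\label{compare}
\end{align}
Here $\Xi=\sum_i\int_0^S\{u_M(Z^i_s)ds+v_M(Z^i_s)dN^i_s\}$ does not depend on $t$. It is a.s.\ finite because $Z^i$ is locally bounded.

Fix $\epsilon>0$. Suppose that $\log(L^*/L_t(\omega))\leq\epsilon t$ with probability at least $1/2$ for large $t$. Then \eqref{erg} and \eqref{change}, with $\Phi=\one_{R_t\in G}L_t$, give the assertion up to $\epsilon$.

\emph{Case (A).} By Lemma \ref{integrable} and the ergodic theorem, the right side of \eqref{compare} divided by $t$ converges to $\sum_i\alpha_i\E^{Q_i}[u_\delta(Z_0)+\hat\lambda v_\delta(Z_0)]$. By dominated convergence this is less than $\epsilon$ for small $\delta$.

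\emph{Case (B2).} Let $m_i>0$. Uniformly in $0\leq u\leq t$ we have $\omega^i[-u,0]=m_iu+o(t)$. By the ordering of the components, $\omega[t_i-u,t_i]$ vanishes for $u<\alpha_{i-1}t$, and is at most $m_i(u-\alpha_{i-1}t)+o(t)$ otherwise. Thus, almost surely for large $t$,
\[
\omega[t_i-u,t_i]\leq\omega^i[-u,0]\qquad\text{for all }u\geq0.
\]
Since $h$ is nonincreasing, $g^i\leq0$, and the term $u_\delta$ can be omitted from \eqref{compare} for this $i$. If $m_i=0$, then $u_\delta(Z^i_s)=u_\delta(0)$. We conclude as in Case (A).

\emph{Case (B3).} The terms $u_\delta$ are handled as in Case (B2). We have $\tilde\E\bar g^i_s=O(s^{-4p})$, and $Z^i_s=O(s)$ almost surely. Apply Markov's inequality to $\bar g^i_s$ at $s=2^k$ and use monotonicity in $s$. After enlarging $S$, we may add to \eqref{good} the requirements
\[
\bar g^i_s\leq s^{-2p},\qquad 1+Z^i_s\leq s^2\qquad(s\geq S),
\]
and keep probability at least $2/3$. Then $v_\delta(z)$ can be replaced by $v_{\delta\wedge\eta(z)}(z)$ in \eqref{compare}, and Lemma \ref{integrable}(iii) applies.

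\emph{Case (B1).} If $h$ has bounded support, we can take $\delta=0$. Otherwise $h>0$, and we add sparse points to make the perturbation nonnegative. Let $D\geq2$ and $k=\lfloor t/D\rfloor$. Let $\xi$ have exactly one point in each interval $(jD,jD+1)$, $0\leq j<k$, and no others. These $\xi$ form a set of measure $1$. The process $Y_s=Z_s(\xi)$ satisfies
\[
Y_s\leq M_0:=2h(0)+\|h\|_1,\qquad\int_0^tY_s\,ds\leq\frac{\|h\|_1t}D,\qquad Y_s\geq h(2D)\quad(1\leq s\leq t).
\]
Take $\delta=h(2D)$. For the configuration $\omega+\xi$, on the event \eqref{good}, the perturbation of $Z^i_s$ lies in $[0,2Y_{t_i+s}]$ when $s\geq S$. So in \eqref{compare} we may omit $v_\delta$ and replace $u_\delta$ by $u_{2Y}$, with $M+M_0$ in place of $M$ in $\Xi$. For $\delta',M'>0$,
\[
u_{2Y}(z)\leq u_{\delta'}(z)+(u_{2M_0}(z)-M')_++2M'Y/\delta'.
\]
Choose $\delta'$ small, $M'$ large, and then $D$ large. Lemma \ref{integrable}(ii) and the ergodic theorem show that, with probability at least $1/2$ for large $t$,
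\[
\log\frac{L^*}{L_t(\omega+\xi)}\leq\epsilon t\quad\text{and}\quad R_t(\omega+\xi)\in G\qquad\text{for every }\xi.
\]
The second statement holds because $\xi$ changes the intensity, and the average of each bounded local function, by $O(1/D)$. We may assume that $m\leq K$ on $G$. A configuration with at most $Kt$ points contains at most $(Kt/k)^k$ choices of $\xi$. Hence
\[
P(R_t\in G)\geq(Kt/k)^{-k}\iint(\one_{R_t\in G}L_t)(\omega+\xi)\,d\xi\,d\omega.
\]
Apply \eqref{change} and \eqref{erg}. The additional exponential cost is $D^{-1}\log(KD)$, which tends to zero as $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $Q\in G$ have finite entropy and ergodic decomposition $\int Q'\varpi(dQ')$. Backward ergodic averages recover $Q'$ from $\pi_s$, for all $s$ simultaneously. Disintegrating $Q^0=\hat\lambda Q^-$ along this function of the past gives $(Q')^0=\hat\lambda\,(Q')^-$ for $\varpi$-a.e.\ $Q'$. Thus $H(Q)=\int H\,d\varpi$. If $Q_1,Q_2,\dots$ are independent samples from $\varpi$, then almost surely $n^{-1}\sum_{i\leq n}Q_i\to Q$ in the strengthened topology and $n^{-1}\sum_{i\leq n}H(Q_i)\to H(Q)$. Now apply Lemma \ref{glue}.
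\end{proof}

The next two lemmas produce a burst of points just before time $t$. In both, the model is monotone and
\begin{equation}\label{supercritical}
\|h\|_1\liminf_{z\to\infty}\lambda(z)/z>1.
\end{equation}

\begin{lemma}\label{growth}
There are $p_0>0$ and $C$ with the following property. For $s\geq0$ and $n\geq2$, on $\{\zeta>s\}$, the conditional probability given $\F_s$ that at least $n$ points occur in $(s,s+C\log n]$ is at least $p_0$. An explosion counts as infinitely many points.
\end{lemma}

\begin{proof}
Take $s$ as the origin of time; earlier points only increase $Z$. Choose $\gamma,\theta>0$ and $D\geq a$ such that
\[
\lambda(z)\geq\gamma z-C,\qquad r:=\frac{1-e^{-\theta}}\theta\,\gamma\int_0^Dh>1.
\]
Since the intensity is at least $\lambda(0)$, any given number $n_0$ of points occurs in $(0,a]$ with probability bounded below. Apply the maximal inequality to \eqref{mart}, started at time $a$ with $f=-\theta$. With conditional probability at least $1/2$,
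\[
\theta N(a,t]\geq(1-e^{-\theta})\int_a^t\lambda(Z_u)\,du-\log2\qquad(a\leq t<\zeta).
\]
Put $y_k=N(a,a+kD]$. On these two events, until explosion,
\[
\int_a^{a+(k+1)D}Z_u\,du\geq y_k\int_0^Dh+n_0ab.
\]
Hence $y_{k+1}\geq ry_k+cn_0-C(k+1)$, with $c>0$ and $C$ independent of $n_0$. For $n_0$ large this gives $r^{-k}y_k\geq cn_0/r-C\sum_{j\geq1}jr^{-j}\geq1$ for all $k\geq1$.
\end{proof}

\begin{lemma}\label{burst}
Let $H(Q)<\infty$, and assume (A), (B) or $Q=\delta_\emptyset$. Let $x>m=m(Q)$ and $\epsilon>0$, and let $U$ be a weak neighborhood of $Q$. For all large $t$,
\[
P(R_t\in U,\ N_t=\lfloor xt\rfloor)\geq\frac{e^{-t(H(Q)+\epsilon)}}{\lambda(y)},\qquad y=h(0)(x-m+\epsilon)t.
\]
\end{lemma}

\begin{proof}
Put $s=t-\sqrt t$, $n=\lfloor xt\rfloor$ and $A=\{R_s\in G\}$, where $G$ is a small strengthened neighborhood of $Q$. Then $P(A)\geq e^{-tH(Q)-o(t)}$, by Theorem \ref{main}(i) or, for $Q=\delta_\emptyset$, directly. Choose $D$ with $h(D)x<h(0)\epsilon/2$. We have $d(R_{s-D},R_s)\to0$ uniformly, and $m$ is lower semicontinuous. So for $G$ small and $t$ large, on $A$,
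\[
(m-\epsilon/2)t\leq N_{s-D}\leq N_s<n.
\]
Consequently $Z_u\leq h(D)n+h(0)(n-N_{s-D})\leq y$ for $s<u\leq\tau_{n+1}$.

By Lemma \ref{growth}, $P(A,\tau_n\leq t-1)\geq p_0P(A)$. On this event, given $\F_{\tau_n}$, the waiting time $\tau_{n+1}-\tau_n$ dominates an exponential variable of rate $\lambda(y)$. Therefore
\[
\int_s^tP(A,\ N_u=n)\,du\geq p_0P(A)\,\frac{1-e^{-\lambda(0)}}{\lambda(y)}.
\]
Pick $u$ at which the integrand is at least its average, and delay the corresponding configurations by $t-u$. By \eqref{delay} this costs a factor no smaller than $e^{-\lambda(0)\sqrt t}$. The delayed configurations have $N_t=n$, and they have $R_t\in U$ if $G$ is small and $t$ is large.
\end{proof}

\section{Upper Bound}\label{upper}

Conditions (A) and (B) are not used in this section. Define
\[
\bar J(Q,x)=-\inf_U\limsup_{t\to\infty}\frac1t\log P(X_t\in U),
\]
where $U$ runs over the neighborhoods of $(Q,x)$ in $\X$. This function is lower semicontinuous. By a finite covering, the upper bound with rate $\bar J$ holds for compact subsets of $\X$.

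\begin{lemma}\label{local}
We have $\bar J(Q,x)\geq H(Q)$. If $\lambda(z)\leq\gamma|z|+C$ for all $z$, with $\gamma\geq0$, then for every $\theta\geq0$,
\begin{equation}\label{linear}
\bar J(Q,x)\geq H(Q)+\theta(x-m(Q))-(e^\theta-1)\gamma\big(\|h\|_1x-\E^Q|Z_0|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar J(Q,x)<c<\infty$. There are $t_n\to\infty$ and neighborhoods $U_n$ shrinking to $(Q,x)$ such that $A_n=\{X_{t_n}\in U_n\}$ has probability at least $e^{-ct_n}$. We may assume that $N_{t_n}\leq Kt_n$ on $A_n$, where $K=x+1$. Let $\E_n$ denote expectation given $A_n$. Define measures on $\Omega^-\times\R$, with coordinates $(\pi,z)$, by
\[
\mu_n(f)=\frac1{t_n}\E_n\int_0^{t_n}f(\pi_s,Z_s)\,ds,\qquad
\nu_n(f)=\frac1{t_n}\E_n\int_0^{t_n}f(\pi_s,Z_s)\,dN_s.
\]
By \eqref{mart} and Jensen's inequality, every bounded measurable $f$ satisfies
\begin{equation}\label{jensen}
\nu_n(f)-\mu_n\big((e^f-1)\lambda\big)\leq c.
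\end{equation}

\emph{Step 1: the limit of $\mu_n$.} Let $\mu$ be the law of $(\pi_0,Z_0)$ under $Q$. The map $\pi_0$ is $Q$-a.s.\ continuous, and periodization changes the average of a bounded local function by $O(1/t_n)$. So the first marginals of $\mu_n$ converge to $Q^-$. For $\tilde h\in C_c(0,\infty)$, the function $\tilde Z(\pi)=\sum_{\tau\in\pi}\tilde h(-\tau)$ is continuous, and
\[
\mu_n(|z-\tilde Z|)\leq K\|h-\tilde h\|_1.
\]
The same bound holds for $\mu$. Since such $\tilde h$ are dense in $L^1$, we get $\mu_n\to\mu$ weakly.

\emph{Step 2: the limit of $\nu_n$ after a cutoff.} For an integer $L$, put
\[
\chi(\pi)=1\wedge\Big(L+1-\sum_{\tau\in\pi}\big(1\wedge(2+\tau)_+\big)\Big)_+.
\]
This function is continuous and local, and increases to $1$ as $L\to\infty$. In any unit interval, at most $L+1$ points have a past with $\chi>0$.

Let $f$ be bounded, continuous and local on $\Omega^-$, and let $\psi\in C_c(0,1)$ have integral $1$. With the convention of \eqref{palm}, the function
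\[
\Psi(\omega)=\int\psi(s)(\chi f)(\pi_s)\,dN_s
\]
is bounded on $\Omega$. It is also continuous. Indeed, label the points of a convergent sequence of configurations in increasing order, in a large window whose endpoints carry no limiting point. Each labelled point converges, and so does the configuration of its predecessors seen from it.

By stationarity, $Q'(\Psi)=(Q')^0(\chi f)$ for every $Q'\in\M$. Moreover $R_t^0(\chi f)$ differs from $t^{-1}\int_0^t(\chi f)(\pi_s)dN_s$ by $O(1/t)$, because of the cutoff. Hence the first marginals of $\chi\nu_n$ converge weakly to $\chi Q^0$. Summing over unit intervals also gives
\[
\nu_n(\chi|z|)\leq(L+1)K\big(2\|\bar h\|_\infty+\|\bar h\|_1\big).
\]
So along a subsequence $\chi\nu_n$ converges weakly to a measure $\nu$ with first marginal $\chi Q^0$.

\emph{Step 3: the entropy.} Let $f$ be bounded and continuous on $\Omega^-\times\R$, and zero for large $|z|$. Apply \eqref{jensen} to $\chi f+(1-\chi)\theta$. By convexity of the exponential,
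\begin{multline}\label{split}
\nu_n(\chi f)-\mu_n\big(\chi(e^f-1)\lambda\big)\\
+\theta\nu_n(1-\chi)-(e^\theta-1)\mu_n\big((1-\chi)\lambda\big)\leq c.
\end{multline}
The first line tends to $\nu(f)-\mu(\chi(e^f-1)\lambda)$. By \eqref{ell} and approximation of measurable functions by continuous ones, the supremum of this limit over $f$ equals
\[
\int\ell\Big(\frac{d\nu}{d(\chi\mu)},\lambda\Big)\chi\,d\mu
\]
if $\nu\ll\chi\mu$, and is infinite otherwise. Taking $\theta=0$ shows that $\nu\ll\chi\mu$. Thus $\nu$, like $\mu$, is carried by the graph of $Z_0$, and $\chi Q^0\ll Q^-$. As $L$ is arbitrary, $Q^0\ll Q^-$. So $\nu=\chi\hat\lambda\mu$, and the supremum is $\E^Q[\chi\,\ell(\hat\lambda,\lambda(Z_0))]$. Letting $L\to\infty$ gives $H(Q)\leq c$.

For \eqref{linear}, note that $\nu_n(1-\chi)\to x-Q^0(\chi)$ and $\limsup_n\mu_n(|z|)\leq\|h\|_1x$. By Step 1,
\[
\limsup_n\mu_n\big((1-\chi)\lambda\big)\leq CQ^-(1-\chi)+\gamma\big(\|h\|_1x-\E^Q[\chi|Z_0|]\big).
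\]
Insert these in \eqref{split}, take the supremum over $f$, and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The set $\{(Q,x)\in\X:Q\in F,\ x\leq K\}$ is compact, so Lemma \ref{local} gives the result.
\end{proof}

For a rapidly growing link, a burst is easy to produce but unlikely to be seen at a prescribed time. The next lemma makes this precise.

\begin{lemma}\label{shift}
Let $A$ be a measurable set of configurations on $(0,t)$ with at most $k$ points, and put $A^u=\{\omega^u:\omega\in A\}$. Let $\tilde A$ be an event that occurs whenever $N|_{(0,t+u)}\in A^u$ for some $u\in(0,1]$. Then
\[
\E[\lambda(Z_t);A]\leq e^{\lambda(0)}(k+1)P(\tilde A).
\]
\end{lemma}

\begin{proof}
Let $\phi_s$ be the indicator of $\{N|_{(0,s)}\in A^{s-t}\}$, which is predictable. By \eqref{delay},
\[
\E[\lambda(Z_t);A]\leq e^{\lambda(0)}\E\int_t^{t+1}\phi_s\lambda(Z_s)\,ds
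=e^{\lambda(0)}\E\int_t^{t+1}\phi_s\,dN_s.
\]
The last integral is at most $k+1$ and vanishes outside $\tilde A$.
\end{proof}

\begin{lemma}\label{expcost}
Let the model be monotone, and suppose that $\log\lambda(z)\geq\beta'z-C$ for $z\geq0$, with $\beta'>0$. Then
\[
\bar J(Q,x)\geq H(Q)+\beta'h(0)(x-m(Q)).
\]
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{local}, and put $m=m(Q)$. By \eqref{jensen} with $f=-1$, the sequence $\mu_n(\lambda)$ is bounded. So $z$ is uniformly integrable under the $\mu_n$, and
\[
\int_0^\infty h(u)\frac{\E_nN_{t_n-u}}{t_n}\,du=\mu_n(z)\longrightarrow\mu(z)=m\|h\|_1,
\]
where $N_s=0$ for $s<0$. For fixed $u$ we have $R_{t_n-u}\to Q$ weakly, uniformly on $A_n$. Hence $\liminf_n\E_nN_{t_n-u}/t_n\geq m$. Apply Fatou's lemma to the integral over $(u,\infty)$, and monotonicity of $N$ to the integral over $(0,u)$. It follows that $\E_nN_{t_n-u}/t_n\to m$ for every $u>0$. Since $Z_t\geq h(u)(N_t-N_{t-u})$ almost surely, letting $u\downarrow0$ gives
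\[
\liminf_n\E_nZ_{t_n}/t_n\geq h(0)(x-m).
\]
By Jensen's inequality,
\begin{equation}\label{tilt}
\liminf_n\frac1{t_n}\log\E[\lambda(Z_{t_n});A_n]\geq-c+\beta'h(0)(x-m).
\end{equation}
Lemma \ref{shift} applies to $A_n$ with $\tilde A_n=\{d(R_{t_n},Q)\leq\epsilon_n,\ N_{t_n}\leq Kt_n\}$, for suitable $\epsilon_n\to0$. On the compact set $\{Q\}\times[m,K]$ we have $\bar J\geq H(Q)$. A finite covering gives $\limsup_nt_n^{-1}\log P(\tilde A_n)\leq-H(Q)$. Together with \eqref{tilt}, this yields $c\geq H(Q)+\beta'h(0)(x-m)$.
\end{proof}

\section{Superexponential Estimates}\label{super}

To pass from compact to closed subsets of $\X$ we need
\begin{equation}\label{exptight}
\lim_{K\to\infty}\limsup_{t\to\infty}\frac1t\log P(N_t>Kt,\ \zeta>t)=-\infty.
\end{equation}

\begin{lemma}\label{tight}
(i) If $\lambda(z)\leq\gamma|z|+C$ with $0\leq\gamma\|h\|_1<1$, then \eqref{exptight} holds.

(ii) If the model is monotone and $\int_0^\infty dz/\lambda(z)<\infty$, then $P(\zeta>t)$ decays exponentially, and
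\[
\E[e^{N_{t-2a}};\zeta>t]\leq e^{Ct}\qquad(t\geq2a).
\]

(iii) If the model is monotone and $\liminf_{z\to\infty}z^{-1}\log\lambda(z)>0$, then \eqref{exptight} holds.
\end{lemma}

\begin{proof}
(i) Choose $\theta>0$ such that $\theta'=\theta-(e^\theta-1)\gamma\|h\|_1>0$. We have $\int_0^t\lambda(Z_s)ds\leq\gamma\|h\|_1N_t+Ct$. So \eqref{mart} with $f=\theta$ gives $\E[e^{\theta'N_t};\zeta>t]\leq e^{Ct}$.

(ii) Put $q_j=\lambda(bj)$. Then $\sum_j1/q_j<\infty$, and $q_j/j\to\infty$ by monotonicity. Let $n_k=N((k-1)a,ka]$. During $(ka,(k+1)a]$, the intensity after $i$ further points is at least $q_{n_k+i}$. Let $E_j$ be independent standard exponential variables. On $\{\zeta>ka,\ n_k=n\}$, the exponential Chebyshev inequality with parameter $q_n/2$ gives
\[
P(\zeta>(k+1)a\mid\F_{ka})\leq P\Big(\sum_{j\geq n}\frac{E_j}{q_j}>a\Big)
\leq\exp\Big\{-q_n\Big(\frac a2-\sum_{j\geq n}\frac1{q_j}\Big)\Big\}.
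\]
This is at most $e^{C_0-n}$ for a constant $C_0$. By successive conditioning,
\[
\E\prod_{k=1}^{\lfloor t/a\rfloor-1}\Big(e^{n_k-C_0}\one_{\zeta>(k+1)a}\Big)\leq1,
\]
which proves the moment bound. On $\{\zeta>(k-1)a\}$, the event $n_k\geq C_0+1$ has conditional probability bounded below given $\F_{(k-1)a}$. Hence so does explosion by time $(k+1)a$. This proves the exponential decay.

(iii) On $\{N(t-2a,t)=j\}$ we have $Z_t\geq bj$. Lemma \ref{shift}, with $\tilde A$ the whole space, gives
\[
P\big(N_{t-2a}\leq Kt,\ N(t-2a,t)=j\big)\leq e^{\lambda(0)}\frac{Kt+j+1}{\lambda(bj)}.
\]
Sum over $j>Kt$, and use (ii) for the event $\{N_{t-2a}>Kt,\ \zeta>t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\gamma\downarrow0$ and then $\theta\to\infty$ in \eqref{linear}. This shows that $\bar J(Q,x)=\infty$ for $x>m(Q)$. By Lemma \ref{tight}(i), the upper bound with rate $\bar J$ holds for all closed subsets of $\X$. Apply it to the closure of $\{(Q,m(Q)):Q\in F\}$. Since $F$ is closed in the strengthened topology, every point added by this closure has $x>m(Q)$.
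\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
In a monotone model $\E^Q|Z_0|=\|h\|_1m(Q)$. For $\rho\leq1$ we have $\sup_{\theta\geq0}\{\theta-(e^\theta-1)\rho\}=\kappa$, so \eqref{linear} gives $\bar J\geq J$. For $\rho>1$, the same inequality follows from Lemma \ref{local} if $\beta=0$, and from Lemma \ref{expcost} if $\beta>0$.

We next prove the lower bound at a point with $J(Q,x)<\infty$. For $x=m(Q)$ it is Theorem \ref{main}(i). For $x>m(Q)$ and $\rho>1$ it follows from Lemma \ref{burst}. In the remaining case, $x>m(Q)$ and $0<\rho\leq1$. For large $r$, put
\[
Q_r=(1-\epsilon_r)Q+\epsilon_r\Pi_r,\qquad\epsilon_r=(x-m(Q))/r.
\]
Then $(Q_r,m(Q_r))\to(Q,x)$ as $r\to\infty$. Under $\Pi_r$, the variable $Z_0/r$ has mean $\|h\|_1$ and variance $O(1/r)$. So $\lambda(Z_0)/r\to\rho$ in $L^1$. The event $\{Z_0<r\|h\|_1/2\}$ has probability $O(1/r)$, and $\log(r/\lambda(Z_0))\leq\log(r/\lambda(0))$ always. Therefore
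\[
H(\Pi_r)/r=\E^{\Pi_r}\ell(1,\lambda(Z_0)/r)\longrightarrow\ell(1,\rho)=\kappa.
\]
By convexity, $\limsup_rH(Q_r)\leq J(Q,x)$, and Theorem \ref{main}(i) at $Q_r$ gives the lower bound.

Thus $J=\bar J$ and the weak LDP holds. If $\kappa>0$, then $\rho<1$ or $\beta>0$. Lemma \ref{tight} gives \eqref{exptight}, so the LDP is full and $J$ is good \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
In the two stated cases, (B1) or (B2) holds and $\kappa=\infty$. The LDP follows from Theorem \ref{joint} by the closure argument used for Theorem \ref{main}(iii).

Suppose that neither case holds. We first find $t_n\to\infty$ and sets $A_n$ of configurations on $(0,t_n]$ such that
\begin{equation}\label{escape}
P(A_n)\geq e^{-Ct_n},\qquad X_{t_n}\to(\delta_\emptyset,1)\text{ uniformly on }A_n.
\end{equation}
If $\lambda(z)/z\to\infty$, use Lemma \ref{burst} with $Q=\delta_\emptyset$ and $x=\epsilon=1$, along times at which $\log\lambda(2h(0)t)\leq Ct$.

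Otherwise $q_j=\lambda(4^j)/4^j$ tends neither to $0$ nor to $\infty$. Choose $0<c<c'$ such that $q_j\geq c$ infinitely often and $q_j\leq c'$ infinitely often. Then infinitely many $j$ satisfy both $q_j\geq c$ and $q_{j+1}\leq c'$, since otherwise $q_j>c'$ eventually. For a large such $j$, put $z=4^j$ and $r=2z/\|h\|_1$. For integer $t$, divide $(t-t/r,t]$ into $t$ intervals of length $1/r$. Consider the configurations with one point in each of these intervals and no other points. They have $d\omega$-measure $r^{-t}$. Comparing sums with integrals gives
\[
Z_s\leq r\|h\|_1+2h(0)\leq4z,\qquad\sum_{i\geq2}h(i/r)\geq r\|h\|_1-2h(0)>z.
\]
The second inequality shows that $Z\geq z$ at all but a bounded number of the points, the bound depending on $r$. By \eqref{density}, these configurations have probability at least
\[
c_r(cz/r)^t\exp\{-\lambda(0)t-4c'zt/r\},
\]
with $c_r>0$. The ratio $z/r$ is constant. Taking $r$ large and then $t$ large gives \eqref{escape}.

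By inner regularity we may take $A_n$ to be a compact subset of the simplex of configurations with $\lfloor t_n\rfloor$ points. Then each $R_{t_n}(A_n)$ is compact. The set $F=\bigcup_nR_{t_n}(A_n)$ is closed in the strengthened topology, because its only further limit point in $\X$ is $(\delta_\emptyset,1)$. Every $Q\in F$ is the uniform shift of a nonempty periodic configuration. So $Q^0$ is atomic while $Q^-$ has no atoms, and $H(Q)=\infty$. Since $P(R_{t_n}\in F)\geq e^{-Ct_n}$, the upper bound fails for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explosive}]
Let $P_t(\cdot)=P(R_{t-2a}\in\cdot,\ \zeta>t)$. Since $d(R_t,R_{t-2a})\to0$ uniformly, Theorem \ref{main}(i) gives the lower bound for $P_t$ on weakly open sets. By Lemma \ref{tight}(ii),
\begin{equation}\label{coercive}
\limsup_{t\to\infty}\frac1t\log P_t(m>K)\leq C-K.
\end{equation}
With Theorem \ref{main}(ii), this gives the upper bound for all weakly closed sets.

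The set $\{m>K\}$ is weakly open, so the lower bound and \eqref{coercive} imply $H\geq m-C$. Thus any sequence in a level set of $H$ has a subsequence with $(Q_n,m(Q_n))\to(Q,x)$ in $\X$. By Theorem \ref{main}(i) and Lemma \ref{local},
\[
\liminf_nH(Q_n)\geq\liminf_n\bar J(Q_n,m(Q_n))\geq\bar J(Q,x)\geq H(Q).
\]
So $H$ is good in the weak topology. The LDP passes from $R_{t-2a}$ to $R_t$ by exponential equivalence \cite[Theorem 4.2.13]{DZ}. Applied to the whole space, it gives the formula for $P(\zeta>t)$. Finally, $\min H>0$ by Lemma \ref{tight}(ii).
\end{proof}

\section{A Counterexample}\label{example}

Let $h$ be the kernel of Theorem \ref{counter}. Then
\[
Z_s=\sum_{j\geq0}n_j(s)2^{-j^2},\qquad n_j(s)=N[s-j-1,s-j).
\]
The link will read the past from the digits of $Z_s$. It will penalize each burst that is not preceded by a larger one within a prescribed time. A stationary Poisson process always has such a predecessor, but a finite configuration cannot.

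Call a sequence $(n_j)$ of nonnegative integers \emph{$l$-admissible} if
\[
n_j\leq\max\{l+1,\sqrt{\log(j+1)}\}\qquad\text{for all }j.
\]
Let $S_l$ be the set of sums $\sum_jn_j2^{-j^2}$ of $l$-admissible sequences that lie in $[l,l+1]$. It is compact.

\begin{lemma}\label{null}
For every $l\geq0$, $\Pi_1(Z_0\in S_l)=0$.
\end{lemma}

\begin{proof}
The $n_j=n_j(0)$ are independent Poisson variables of mean $1$. By the Borel--Cantelli lemmas, almost surely $n_j\leq j$ for large $j$, and the admissibility bound is violated infinitely often. Suppose that an admissible sequence $(n_j')$ has the same sum, and put $d_j=n_j-n_j'$. Then
\[
2^{k^2}\sum_{j\leq k}d_j2^{-j^2}=-2^{k^2}\sum_{j>k}d_j2^{-j^2}.
\]
The left side is an integer and the right side tends to zero. So both vanish for large $k$. Hence $d_j=0$ for large $j$, a contradiction.
\end{proof}

The \emph{level} of a point $\tau$ is $\lfloor Z_\tau\rfloor$. A point of level $l$ is a \emph{root} if $(n_j(\tau))$ is $l$-admissible; in that case $Z_\tau\in S_l$. We give it the weight
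\[
w_l=(l+1)(D_l+1),\qquad D_l=\sum_{i=0}^le^{(i+1)^2}.
\]
A half-open unit interval contains at most $l+1$ points of level at most $l$.

\begin{lemma}\label{roots}
In a finite simple configuration, the number of points is at most the total weight of the roots. The first point of level at least $l$, if there is one, is a root of level exactly $l$.
\end{lemma}

\begin{proof}
If $\tau$ has level $l$ and is not a root, then some $j$ satisfies $n_j\geq l+2$ and $j+1<e^{n_j^2}$. The last of these $n_j$ points has level $l'\geq n_j-1>l$, and precedes $\tau$ by at most $e^{(l'+1)^2}$. Iterating, we find a root of some level $l^*\geq l$ that precedes $\tau$ by at most $D_{l^*}$. Such a root accounts for at most $w_{l^*}$ points, itself included.

From one point to the next, $Z$ increases by at most $1$. So the first point of level at least $l$ has level $l$. It is a root because no earlier point has a higher level.
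\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We take $\lambda=\exp(-\sum_{l\geq0}\phi_l)$, where $\phi_l\geq0$ is smooth, is supported in $[l-1,l+2]$, and satisfies
\begin{equation}\label{budget}
\E^{\Pi_1}\phi_l(Z_0)\leq2^{-l-1}.
\end{equation}
By Lemma \ref{null}, we can make $\phi_l$ as large as we wish on any compact subset of $S_l$, and zero on any closed set disjoint from that subset, while keeping \eqref{budget}.

We choose the $\phi_l$ in stages $k=1,2,\dots$. Suppose that they are known for $l<l_k$, where $l_1=0$. The link $\exp(-\sum_{l<l_k}\phi_l)$ satisfies (A), and for this link $H(\Pi_1)\leq1$ by \eqref{budget}. By Theorem \ref{main}(i), there is an integer $t_k\geq k+l_k$ such that, for this link,
\begin{equation}\label{often}
P(3/4\leq N_{t_k}/t_k\leq2)\geq e^{-2t_k}.
\end{equation}
On this event, $Z_s\in\Gamma\cap[0,2t_k]$ for $s\leq t_k$, where $\Gamma=2^{-t_k^2}\mathbb{Z}$. Put $L=2t_k+1$. We shall make $\phi_l$ vanish on $\Gamma$ for $l_k\leq l\leq L$. Then \eqref{often} holds for the final link as well, by \eqref{density}.

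Choose an integer $j_0\geq t_k$ so large that $\sum_{j>j_0}n_j2^{-j^2}<2^{-j_0^2}$ for every $L$-admissible sequence. Put
\[
C_k=w_L(L+1)(j_0+2),\qquad j_1=\lceil2^{k+3}C_k\rceil.
\]
For $l_k\leq l\leq L$, consider the elements of $S_l$ that come from $l$-admissible sequences with $n_j\neq0$ for some $j_0<j\leq j_1$. They form a compact set disjoint from $2^{-j_0^2}\mathbb{Z}\supset\Gamma$. Choose $\phi_l\geq16w_l$ on this set and $\phi_l=0$ on $\Gamma$.

Call a root of level in $[l_k,L]$ \emph{free} if $n_j=0$ for all $j_0<j\leq j_1$. Two free roots of this stage in an interval of length $j_1$ are at most $j_0+1$ apart. So such an interval contains at most $(L+1)(j_0+2)$ of them. Their total weight in $(0,t]$ is therefore at most
\begin{equation}\label{free}
C_k(t/j_1+1)\leq2^{-k-3}t+C_k.
\end{equation}
To end the stage, put $s_k=8(C_1+\dots+C_k)$, choose $\phi_{L+1}\geq\max\{16w_{L+1},4s_k\}$ on all of $S_{L+1}$, and set $l_{k+1}=L+2$.

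Consider a configuration on $(0,s_k]$ with more than $s_k/2$ points. If some point has level at least $L+1$, Lemma \ref{roots} gives a root at which $\lambda(Z_\tau)\leq e^{-4s_k}$. Otherwise all free roots belong to the first $k$ stages, and their total weight is at most $s_k/4$ by \eqref{free}. By Lemma \ref{roots}, the other roots have total weight at least $s_k/4$. Each of them satisfies $\lambda(Z_\tau)\leq e^{-16w_l}$, where $l$ is its level. Since $\lambda\leq1$, the density \eqref{density} is at most $e^{-4s_k}$ in both cases. The measure $d\omega$ has mass $e^{s_k}$, so
\[
P(N_{s_k}/s_k>1/2)\leq e^{-3s_k}.
\]
If $N_t/t$ satisfied an LDP with rate function $I$, this would give $\inf_{x>1/2}I(x)\geq3$. But \eqref{often} would give $\inf_{[3/4,2]}I\leq2$, a contradiction. By the contraction principle, $R_t$ satisfies no LDP in the strengthened topology either.
\end{proof}

\section{Concluding Remarks}

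The last section of \cite{Zhu14} asks which conditions on an intensity ensure a process-level LDP, and singles out sublinear growth and fading memory. Our results separate the roles of growth and regularity for Hawkes processes. The upper bound at bounded intensity needs only the standing assumptions. Growth determines the cost of bursts, and hence whether the upper bound extends to all closed sets. The lower bound needs some control of the oscillations of the link. In Theorem \ref{counter} the link is bounded and the memory decays superexponentially, so the upper bound holds by Theorem \ref{main}(iii), and it is the lower bound that fails.

Several cases are not settled here. We do not know whether the lower bound holds for every monotone model when the kernel is outside (B3); it does under (A), (B1) or (B2). For signed kernels and links that are not sublinear, we have proved the upper bound with rate $H$ only at bounded intensity, and we have not computed the cost of a burst. Links that vanish, such as the one in \cite{CCC}, are outside our assumptions.

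\end{document}
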